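\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Db}{D^b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coh}{coh}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
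\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Numerically finite hereditary categories]{A short proof of the classification of numerically finite hereditary categories with Serre duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Roosmalen classified the numerically finite hereditary abelian categories with Serre duality up to derived equivalence. We reduce this theorem to the noetherian classification of Reiten and Van den Bergh by a short argument with dimensions of Hom-spaces and split torsion pairs. The reduction does not use Happel's classification of hereditary categories with a tilting object, and so it also gives a new proof of that result.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $k$ is an algebraically closed field, and categories are $k$-linear and essentially small. We study abelian categories $\cA$ that have three properties in common with the category of coherent sheaves on a smooth projective curve.
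\begin{enumerate}
\item $\cA$ is \emph{hereditary}: $\Ext^2(-,-)=0$.
\item $\cA$ has \emph{Serre duality}: its Hom- and Ext-spaces are finite-dimensional, and $\Db\cA$ has an autoequivalence $\bS$ with natural isomorphisms $\Hom(A,B)\cong\Hom(B,\bS A)^*$.
\item $\cA$ is \emph{numerically finite}: the quotient $\Num\cA$ of $K_0(\cA)$ by the radical of the Euler form is finitely generated.
\end{enumerate}
Our aim is a short proof of the following theorem of van Roosmalen \cite{vR16}.

\begin{maintheorem}\label{theorem:Main}
A nonzero, indecomposable, numerically finite hereditary category with Serre duality is derived equivalent to one of the following:
\begin{enumerate}
\item a tube;
\item the category of finite-dimensional representations of a finite quiver without oriented cycles;
\item $\coh\cO$, where $\cO$ is a sheaf of hereditary orders on a smooth projective curve.
\end{enumerate}
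\end{maintheorem}

The original proof, the only one we know, first treats categories without exceptional objects and then restores a maximal exceptional sequence by perpendicular induction. It relies on twist functors, on the theory of tubes in \cite{vR12}, on saturation, and on three earlier classifications: of abelian 1-Calabi--Yau categories \cite{vR08}, of hereditary categories with a tilting object \cite{Happel}, and of noetherian hereditary categories with Serre duality \cite{RVdB}. Of these we keep only the last. It is applied, as in \cite{vR16}, after a noetherian category has been found. We also quote some standard facts, which are stated in \S\ref{section:Preliminaries}.

We divide the problem according to the behaviour of $\tau=\bS[-1]$. A category with a nonzero projective object is easily seen to be of type (2), so suppose that $\cA$ has none. Then $\tau$ is an autoequivalence of $\cA$. We call $\cA$ \emph{$m$-recurrent} if every nonzero $Y\in\cA$ satisfies $\Hom(Y,\tau^nY)\neq0$ for some $1\leq n\leq m$. The proof has three steps.

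The first step concerns a category that is not $(\rho+1)$-recurrent, where $\rho$ is the rank of $\Num\cA$. Here the Cayley--Hamilton theorem produces a tilt of $\cA$ with a nonzero projective object (Proposition \ref{proposition:NotRecurrent}), and we are back in type (2).

The second step finds a tube in every recurrent category, and needs no numerical finiteness. We call an object $X\neq0$ \emph{periodic} if $\tau^pX\cong X$ for some $p\geq1$, and \emph{critical} if every nonzero morphism $\tau^jX\to X$ with $j\geq0$ is invertible.

\begin{maintheorem}\label{theorem:Periodic}
Let $\cA$ be a hereditary category with Serre duality and without nonzero projective objects. If $\cA$ is $m$-recurrent for some $m$, then every nonzero Serre subcategory $\cN$ with $\tau\cN=\cN$ contains a periodic critical object.
\end{maintheorem}

The object is obtained by minimizing $\sum_{j=1}^{2m}\dim\Hom(X,\tau^jX)$. The idea of minimizing $\dim\Hom(X,\tau X)$, and then examining the kernel and cokernel of a map $X\to\tau X$, comes from \cite[\S3]{vR16}. The new point is to sum over $2m$ translates. This lets Serre duality cancel the error terms, and the argument then works whether or not there are exceptional objects.

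In the third step we choose a tilt, together with a $\tau$-invariant rank function, for which the objects of rank zero span as small a subgroup of $\Num\cA$ as possible. By Theorem \ref{theorem:Periodic} these objects form a direct sum of tubes, and one more tilt is noetherian (Proposition \ref{proposition:Noetherian}).

The alternative between projective and periodic objects is parallel to the alternative between directing and simple objects in the work of Happel and Reiten \cite{HappelReiten,Happel}. Two of our arguments are adapted from earlier ones: the end of the proof of Proposition \ref{proposition:Torsion} follows the treatment of simple tubes in \cite[\S4]{vR12}, and Proposition \ref{proposition:Projective} is a form of the decomposition theorem in \cite[\S6.1]{vR16}. The paper \cite{vR16} also classifies categories without exceptional objects when $\Num\cA$ is not assumed to be finitely generated. That result is neither used nor reproved here.

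\section{Preliminaries}\label{section:Preliminaries}

From now on, $\cA$ is a hereditary abelian category with Serre duality, and $\cD=\Db\cA$. We write $\hom(A,B)$ for $\dim_k\Hom(A,B)$. Every object of $\cD$ is a finite direct sum of shifts of indecomposable objects of $\cA$. Since Hom-spaces are finite-dimensional, an endomorphism in $\cA$ that is a monomorphism or an epimorphism is invertible.

\subsection{Serre duality and the Euler form}

By \cite[Chapter I]{RVdB}, the functor $\bS$ induces a bijection from the indecomposable projective objects of $\cA$ to the indecomposable injective ones. If there are none, then $\tau$ restricts to an autoequivalence of $\cA$, and
\begin{equation}\label{equation:Serre}
\Ext^1(A,B)\cong\Hom(B,\tau A)^*\qquad(A,B\in\cA).
\end{equation}
The Euler form $\chi(A,B)=\sum_i(-1)^i\hom(A,B[i])$ satisfies $\chi(A,B)=-\chi(B,\tau A)$. Its left and right radicals therefore agree. The group $\Num\cA$ is torsion-free and depends only on $\cD$, and $\tau$ acts on it as an automorphism preserving $\chi$.

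\subsection{Split torsion pairs}

A \emph{torsion pair} in $\cA$ is a pair $(\cT,\cF)$ of full subcategories, closed under isomorphisms, such that $\Hom(\cT,\cF)=0$ and every $W\in\cA$ has a subobject $T\in\cT$ with $W/T\in\cF$. It is \emph{split} if $\Ext^1(\cF,\cT)=0$. In that case each indecomposable object lies in $\cT$ or in $\cF$. If $\cA$ has no nonzero projectives, then \eqref{equation:Serre} shows that \emph{a torsion pair with $\tau\cF\subseteq\cF$ is split}.

The following fact is standard; see \cite[Proposition 4.2]{BvR} or \cite[\S\S2--3]{ChenRingel}.

\begin{proposition}
Let $(\cT,\cF)$ be a split torsion pair in $\cA$. Then $\cH=\add(\cT\cup\cF[1])$ is the heart of a bounded $t$-structure on $\cD$. It is hereditary, and its inclusion in $\cD$ extends to a triangle equivalence $\Db\cH\to\cD$.
\end{proposition}

We call $\cH$ and its shifts \emph{tilts} of $\cA$. By a \emph{heart} we will mean $\cA$ itself or a subcategory of $\cD$ obtained from $\cA$ by tilting finitely often. All hearts have the same Serre functor and the same numerical Grothendieck group. If $\cA$ is indecomposable, then so is every heart, because a decomposition of a heart gives a decomposition of $\cD$, and hence one of $\cA$.

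\subsection{Tubes and noetherian categories}\label{subsection:Tubes}

A \emph{tube} of rank $p\geq 1$ is a category equivalent to that of the finite-dimensional nilpotent representations of an oriented cycle with $p$ vertices. Its indecomposable objects are uniserial. Suppose that $Q$ and $V$ are indecomposable objects of length at least $\ell$ in a tube. For all $t\leq\ell$ in one residue class modulo $p$, the quotient of $Q$ of length $t$ is isomorphic to the subobject of $V$ of length $t$. Hence
\begin{equation}\label{equation:Tube}
\hom(Q,V)\geq\lfloor\ell/p\rfloor .
\end{equation}

Assume that $\cA$ has no nonzero projectives, and let $S_1,\dots,S_p$ be a $\tau$-orbit such that $\End S_i=k$ and $\Hom(S_i,S_j)=0$ for $i\neq j$. The objects having a finite filtration with factors among the $S_i$ form an exact abelian subcategory $\cS$. It is closed under extensions, and its simple objects are the $S_i$ \cite[1.2]{Ringel}. Being a hereditary length category in which \eqref{equation:Serre} holds, $\cS$ is a tube of rank $p$ \cite[Proposition 1.8.2]{ChenKrause}.

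Finally, we need the following part of \cite[Theorem B]{RVdB}.

\begin{theorem}[Reiten--Van den Bergh]\label{theorem:RVdB}
Let $\cH$ be an indecomposable noetherian hereditary category with Serre duality. Assume that $\cH$ has no nonzero projective objects and that its simple objects are periodic. Then $\cH$ is a tube, or $\cH\cong\coh\cO$ for a sheaf $\cO$ of hereditary orders on a smooth projective curve.
\end{theorem}

\section{Existence of periodic objects}

In this section we prove Theorem \ref{theorem:Periodic}. Thus $\cA$ has no nonzero projectives and is $m$-recurrent. For $Y\in\cA$ we put
$$d(Y)=\sum_{j=1}^{2m}\hom(Y,\tau^jY).$$

\subsection{Critical objects}

We first show that the minimum of $d$ is attained at a critical object.

\begin{lemma}\label{lemma:Window}
If $\Hom(\tau^bY,J)\neq0$ for some $b\geq0$, then the same holds for some $b$ with $0\leq b<m$.
\end{lemma}

\begin{proof}
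Let $I$ be the image of a nonzero map $\tau^bY\to J$. There is a nonzero map $\tau^{-n}I\to I$ with $1\leq n\leq m$, and the composite $\tau^{b-n}Y\twoheadrightarrow\tau^{-n}I\to I\hookrightarrow J$ is nonzero. Replace $b$ by $b-n$ for as long as $b\geq m$.
\end{proof}

\begin{proposition}\label{proposition:Critical}
Every nonzero object $Y$ has a critical subobject $X$ with $d(X)\leq d(Y)$.
\end{proposition}

\begin{proof}
Put $G=\bigoplus_{b=0}^{m-1}\tau^bY$. Among the images of nonzero maps $G\to Y$, choose $X$ with $\hom(G,X)$ minimal. If $X'\subseteq X$ is the image of a nonzero map $G\to X$, then $\Hom(G,X')=\Hom(G,X)$ by minimality. The latter space contains an epimorphism onto $X$, so $X'=X$. Thus every nonzero map $G\to X$ is an epimorphism.

Let $a\geq0$ be least with $\Hom(\tau^aY,X)\neq0$. Then $a<m$, so $X$ is a quotient of $\tau^aY$, and
$$\hom(X,\tau^jX)\leq\hom(\tau^{a-j}Y,X).$$
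The right-hand side is zero for $1\leq j\leq a$, and is at most $\hom(Y,\tau^{j-a}Y)$ for $j>a$. Hence $d(X)\leq d(Y)$.

Let $g:\tau^jX\to X$ be nonzero, with $j\geq0$. Its image $J$ is a quotient of $\tau^{a+j}Y$, so Lemma \ref{lemma:Window} gives a nonzero map $G\to J$. Therefore $J=X$, and every such $g$ is an epimorphism.

It remains to see that $g$ is a monomorphism. This is clear for $j=0$, so let $j\geq1$. Choose a nonzero $f:X\to\tau^nX$ with $n\geq1$, and let $\bar g:\tau^{nj}X\to X$ be the composite of $n$ translates of $g$. As $\bar g$ is an epimorphism, $f\bar g:\tau^{nj}X\to\tau^nX$ is nonzero. Since $nj\geq n$, the previous paragraph shows that $f\bar g$ is an epimorphism. So is $f$, and so is the composite $\bar f:X\to\tau^{nj}X$ of $j$ translates of $f$. The endomorphism $\bar f\bar g$ is then an epimorphism, hence invertible. Its first factor is a translate of $g$, so $g$ is a monomorphism.
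\end{proof}

\subsection{Proof of existence}

The following computation shows what happens on a curve.

\begin{example}
Let $\bX$ be a smooth projective curve of genus $g\geq2$, so that $\coh\bX$ is $1$-recurrent. The cokernel $C$ of a nonzero map $\cO_\bX\to\omega_\bX$ has $d(C)=4g-4$, whereas $d(\cO_\bX)=g+(3g-3)=4g-3$. Passing to the cokernel thus lowers $d$. It would not lower the first summand $\hom(Y,\tau Y)$ of $d(Y)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{theorem:Periodic}]
Choose a nonzero $X\in\cN$ with $d(X)$ minimal. By Proposition \ref{proposition:Critical} we may take $X$ critical. Then, for every proper subobject $U$ and every proper quotient $Q$ of $X$,
\begin{equation}\label{equation:Vanishing}
\Hom(\tau^iX,U)=0=\Hom(\tau^iQ,X)\qquad(i\geq0).
\end{equation}
Suppose that $X$ is not periodic, so that $\Hom(\tau^iX,X)=0$ for all $i\geq1$. The numbers $c(j)=\chi(X,\tau^jX)$ then satisfy
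\begin{equation}\label{equation:c}
c(1-j)=-c(j),\qquad c(j)\geq0\ \text{ for }j\geq2,\qquad\sum_{j=1}^{2m}c(j)<d(X),
\end{equation}
where the last inequality is strict because $\Ext^1(X,\tau X)\neq0$.

Choose a nonzero $f:X\to\tau^nX$ with $1\leq n\leq m$, and let $I$ be its image. We have exact sequences in $\cN$
$$0\to K\to X\to I\to0,\qquad 0\to\tau^{-n}I\to X\to C\to0.$$
Put
$$\psi(j)=\chi(X,\tau^jI)=\hom(X,\tau^jI)-\hom(\tau^{j-1}I,X),$$
and
$$\alpha=\sum_{j=1-n}^{2m-n}\psi(j),\qquad\beta=\sum_{j=1-2m}^{0}\psi(j).$$
For $j\geq1$, \eqref{equation:Serre} and \eqref{equation:Vanishing} give $\Ext^1(X,\tau^jC)=0=\Ext^1(K,\tau^jX)$. Therefore
\begin{align*}
\hom(C,\tau^jC)&\leq\hom(X,\tau^jC)=\chi(X,\tau^jC)=c(j)-\psi(j-n),\\
\hom(K,\tau^jK)&\leq\hom(K,\tau^jX)=\chi(K,\tau^jX)=c(j)+\psi(1-j).
\end{align*}
Summing over $1\leq j\leq2m$ yields $d(C)<d(X)-\alpha$ and $d(K)<d(X)+\beta$. By the minimality of $d(X)$,
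\begin{equation}\label{equation:Signs}
C\neq0\ \Longrightarrow\ \alpha<0,\qquad\qquad K\neq0\ \Longrightarrow\ \beta>0.
\end{equation}

Suppose that $K$ and $C$ are both nonzero. Then $I$ is a proper quotient of $X$, and $\tau^{-n}I$ is a proper subobject. By \eqref{equation:Vanishing}, we have $\psi(j)\geq0$ for $j\geq1$ and $\psi(j)\leq0$ for $j\leq-n$. It follows that
$$\alpha\geq\sum_{j=1-n}^{0}\psi(j)\geq\beta,$$
which contradicts \eqref{equation:Signs}. So $K=0$ or $C=0$.

Since $2m-n\geq n$, the first two properties in \eqref{equation:c} give
$$\gamma:=\sum_{j=1-n}^{2m-n}c(j)=\sum_{j=n+1}^{2m-n}c(j)\geq0.$$
If $K=0$, then $\psi(j)=c(j)$, so $\alpha=\gamma\geq0$, and $C=0$ by \eqref{equation:Signs}. If $C=0$, then $\psi(j)=c(j+n)=-c(1-n-j)$, so $\beta=-\gamma\leq0$, and $K=0$ by \eqref{equation:Signs}. In both cases $f$ is invertible, contrary to our assumption that $X$ is not periodic.
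\end{proof}

\begin{remark}
If $\cA\neq0$ has no exceptional objects, then $\Ext^1(Y,Y)\neq0$ for all $Y\neq0$ by \cite[Lemma 4.1]{HappelRingel}. So $\cA$ has no nonzero projectives and is $1$-recurrent. For the object $X$ of Theorem \ref{theorem:Periodic}, a nonzero map $X\to\tau X$ is invertible, and $\End X=k$. This recovers the existence of exceptional or $1$-spherical objects proved in \cite[\S3]{vR16}.
\end{remark}

\section{Tubes and torsion pairs}\label{section:Tubes}

In this section, $\cA$ has no nonzero projectives and $X\in\cA$ is periodic and critical. The objects $S_1,\dots,S_p$ of the $\tau$-orbit of $X$ have endomorphism ring $k$ and are pairwise Hom-orthogonal. They generate a tube $\cS$ as in \S\ref{subsection:Tubes}. Put $S=\bigoplus_iS_i$. Since $\tau S\cong S$, the additive function
$$r_S(W)=\chi(W,S)=\hom(W,S)-\hom(S,W)\qquad(W\in\cA)$$
is $\tau$-invariant. It vanishes on the $S_i$. It is negative on their nonzero proper quotients, as these admit no nonzero map to $S$. Dually, it is positive on their nonzero proper subobjects.

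\begin{proposition}\label{proposition:Torsion}
At least one of the following is a torsion pair $(\cT,\cF)$ in $\cA$.
\begin{enumerate}
\item[(a)] $\cT$ consists of the objects with a finite filtration by quotients of the $S_i$, and $\cF$ consists of the $W$ with $\Hom(S,W)=0$.
\item[(b)] $\cF$ consists of the objects with a finite filtration by subobjects of the $S_i$, and $\cT$ consists of the $W$ with $\Hom(W,S)=0$.
\end{enumerate}
This torsion pair is split, and $r_S\leq0$ on $\cT$ while $r_S\geq0$ on $\cF$.
\end{proposition}

\begin{proof}
In both cases $\Hom(\cT,\cF)=0$ and $\tau\cF=\cF$, and $r_S$ has the stated signs. Only the first sentence needs proof.

Suppose that (a) is not a torsion pair. Then there is an object $Y$ such that $\Hom(S,Y/U)\neq0$ for every subobject $U\subseteq Y$ in $\cT$. As $r_S(U)\geq-\hom(S,Y)$, we can choose such a $U$ with $r_S(U)$ minimal. Put $Y'=Y/U$.

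Let $V\subseteq Y'$ be a subobject in $\cS$. Its preimage in $Y$ lies in $\cT$ and again minimizes $r_S$. So there is a nonzero map $S_i\to Y'/V$ for some $i$, and by minimality its image is not a proper quotient of $S_i$. Hence $V$ is properly contained in another subobject of $Y'$ belonging to $\cS$. Thus $Y'$ has subobjects in $\cS$ of arbitrarily large length in $\cS$. Each of them has at most $\hom(S,Y')$ indecomposable summands, so $Y'$ has arbitrarily long indecomposable subobjects $V\in\cS$.

Dually, if (b) is not a torsion pair, then some object $Z'$ has arbitrarily long indecomposable quotients $Q\in\cS$. The two statements cannot both hold: $\Hom(Q,V)$ embeds in the finite-dimensional space $\Hom(Z',Y')$, whereas its dimension is unbounded by \eqref{equation:Tube}.
\end{proof}

We call the tube $\cS$ \emph{final} if $\Hom(\cS,W)=0$ for every indecomposable $W\in\cA$ outside $\cS$, and \emph{initial} if $\Hom(W,\cS)=0$ for every such $W$.

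\begin{corollary}\label{corollary:Summand}
Let $\cN$ be a Serre subcategory of $\cA$ that contains $S$ and on which $r_S$ vanishes. Then $\cS$ is final or initial, and it is a direct summand of $\cN$.
\end{corollary}

\begin{proof}
The $S_i$ are simple, since a nonzero proper quotient would lie in $\cN$ and have $r_S<0$. In case (a) of Proposition \ref{proposition:Torsion} we therefore have $\cT=\cS$. Every indecomposable $W\notin\cS$ then lies in $\cF$, so $\cS$ is final. If moreover $W\in\cN$, then $\hom(W,S)=r_S(W)=0$, so $\Hom(W,\cS)=0$ as well. Case (b) is dual.
\end{proof}

\section{Numerically finite categories}

In this section, $\cA$ is nonzero, indecomposable and numerically finite, and $\rho$ is the rank of $\Num\cA$.

\subsection{Categories with projective objects}

We begin with the case that leads to quivers.

\begin{proposition}\label{proposition:Projective}
If $\cA$ has a nonzero projective object, then $\cA$ is equivalent to the category of finite-dimensional representations of a finite quiver without oriented cycles.
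\end{proposition}

\begin{proof}
Subobjects of projectives are projective, so a nonzero map between indecomposable projectives is a monomorphism. Their endomorphism rings are therefore $k$, and the existence of a nonzero map is a partial order on their isomorphism classes. The matrix of $\chi$ on any finite set of these classes is thus unitriangular in a suitable order, and there are at most $\rho$ of them. Let $P$ be the direct sum of representatives. Then $\add P$ is the category of projectives, and $\add I$, where $I=\bS P$, is the category of injectives.

Let $\cN$ consist of the $W\in\cA$ with $\Hom(P,W)=0$, or equivalently with $\Hom(W,I)=0$. Consider the map $P\to I^n$ given by a basis of $\Hom(P,I)$. Its kernel lies in $\cN$, because $I$ is injective. The kernel is also projective, so it is zero. The cokernel is injective, so $P$ has a resolution by objects of $\add I$. This shows that $\Hom(\cN,P)=0=\Ext^1(\cN,P)$.

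Let $\cB$ consist of the quotients of objects of $\add P$, so that $\Hom(\cB,\cN)=0$. Each $B\in\cB$ has a resolution $0\to P_1\to P_0\to B\to0$ with $P_0,P_1\in\add P$. Hence $\Hom(\cN,\cB)=0=\Ext^1(\cN,\cB)$. For any $W\in\cA$, the image $B$ of the evaluation map $\Hom(P,W)\otimes P\to W$ lies in $\cB$, and $W/B\in\cN$. Thus $\cA=\cB\oplus\cN$, and so $\cA=\cB$.

It follows that $\Hom(P,-)$ identifies $\cA$ with the category of finite-dimensional $\End P$-modules. The algebra $\End P$ is basic and hereditary, and so is the path algebra of a finite quiver without oriented cycles.
\end{proof}

\subsection{Categories which are not recurrent}

The next proposition reduces these categories to the previous case.

\begin{proposition}\label{proposition:NotRecurrent}
Assume that $\cA$ has no nonzero projectives and is not $(\rho+1)$-recurrent. Then some tilt of $\cA$ has a nonzero projective object.
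\end{proposition}

\begin{proof}
Choose $Y\neq0$ with $\Hom(Y,\tau^nY)=0$ for $1\leq n\leq\rho+1$, and put $Y_i=\tau^{-i}Y$. We have $\rho\geq1$, since $\chi(Y,Y)>0$. If $U$ is a quotient of a direct sum of copies of $Y_i$, then
\begin{equation}\label{equation:Rigid}
\Ext^1(Y_j,U)\cong\Hom(U,\tau Y_j)^*=0\qquad(i-\rho\leq j\leq i).
\end{equation}
Define
$$\cF=\{W\in\cA\mid\Hom(Y_j,W)=0\text{ for }0\leq j<\rho\},\qquad\cT=\{T\in\cA\mid\Hom(T,\cF)=0\}.$$
Note that $Y\in\cT$ and $\tau Y\in\cF$.

We claim that $(\cT,\cF)$ is a torsion pair. Given $W=W_0$, define $W_{i+1}=W_i/U_i$ for $0\leq i<\rho$, where $U_i\in\cT$ is the image of the evaluation map $\Hom(Y_i,W_i)\otimes Y_i\to W_i$. By \eqref{equation:Rigid}, the map $\Hom(Y_j,W_i)\to\Hom(Y_j,W_{i+1})$ is surjective for $0\leq j\leq i$. For $j=i$ it is also zero. By induction, $\Hom(Y_j,W_{i+1})=0$ for $0\leq j\leq i$. So $W_\rho\in\cF$. The kernel of $W\to W_\rho$ is filtered by the $U_i$ and therefore lies in $\cT$. This proves the claim.

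Next we show that $\tau\cF\subseteq\cF$. This amounts to $\Hom(Y_\rho,W)=0$ for $W\in\cF$. Let $U$ be the image of a map $Y_\rho\to W$. For $0\leq j<\rho$ we have $\Hom(Y_j,U)=0$, and so $\chi(Y_j,U)=0$ by \eqref{equation:Rigid}. The Cayley--Hamilton theorem, applied to $\tau^{-1}$ on $\Num\cA$, expresses $[Y_\rho]$ as a linear combination of $[Y_0],\dots,[Y_{\rho-1}]$. Using \eqref{equation:Rigid} once more, we get $\hom(Y_\rho,U)=\chi(Y_\rho,U)=0$. Hence $U=0$.

The torsion pair is therefore split. The tilt $\cH=\add(\cT\cup\cF[1])$ contains both $Y$ and $\bS Y=\tau Y[1]$. For every $W\in\cH$ we find $\Ext^1_\cH(Y,W)\cong\Hom(W[1],\bS Y)^*=0$, so $Y$ is projective in $\cH$.
\end{proof}

\subsection{Choosing a noetherian heart}

A \emph{rank function} on a heart $\cH$ is a $\tau$-invariant homomorphism $r:\Num\cA\to\bZ$ that is nonnegative on the objects of $\cH$. The zero function is allowed. We write $\cH_r$ for the Serre subcategory of objects of $\cH$ on which $r$ vanishes, and $\Lambda(\cH,r)$ for the subgroup of $\Num\cA$ generated by their classes.

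\begin{proposition}\label{proposition:Noetherian}
Assume that no heart has a nonzero projective object. Then all hearts are $(\rho+1)$-recurrent, and some heart is noetherian.
\end{proposition}

\begin{proof}
The first assertion is Proposition \ref{proposition:NotRecurrent}, applied to each heart. For the second, choose a heart $\cH$ and a rank function $r$ on it such that $\Lambda(\cH,r)$ has minimal rank. Note that $\tau\cH_r=\cH_r$.

\emph{Step 1: $\cH_r$ is a direct sum of tubes, each of which is final or initial in $\cH$.}
Let $X\in\cH_r$ be periodic and critical. We use the notation of \S\ref{section:Tubes} for the category $\cH$, and take the split torsion pair $(\cT,\cF)$ of Proposition \ref{proposition:Torsion}. In case (a) we have $\cT\subseteq\cH_r$, and we put
$$\cH'=\add(\cF\cup\cT[-1]),\qquad r'=r+r_S.$$
In case (b) we have $\cF\subseteq\cH_r$, and we put
$$\cH'=\add(\cT\cup\cF[1]),\qquad r'=r-r_S.$$
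In either case both $r$ and $r'-r$ are nonnegative on $\cH'$. So $r'$ is a rank function on $\cH'$, and both $r$ and $r_S$ vanish on every object of $\cH'_{r'}$. The indecomposable objects of $\cH'$ are shifts of objects of $\cH$, and hence
$$\Lambda(\cH',r')\subseteq\Lambda(\cH,r)\cap\ker r_S.$$
By minimality, $r_S$ vanishes on $\Lambda(\cH,r)$. Corollary \ref{corollary:Summand} now shows that the tube generated by the orbit of $X$ is final or initial, and is a direct summand of $\cH_r$.

The indecomposable objects of $\cH_r$ that lie in none of these tubes generate a direct summand $\cN$ of $\cH_r$. It is a Serre subcategory of $\cH$ with $\tau\cN=\cN$, and it contains no periodic critical object. By Theorem \ref{theorem:Periodic}, $\cN=0$.

\emph{Step 2: moving the initial tubes.}
Now let $\cF$ be the direct sum of those tubes of $\cH_r$ that are not final, and let $\cT$ be the additive closure of the indecomposable objects of $\cH$ outside $\cF$. The tubes in $\cF$ are initial, so $(\cT,\cF)$ is a torsion pair. It is split, as $\tau\cF=\cF$. Put $\cH'=\add(\cT\cup\cF[1])$. Since $r$ vanishes on $\cF$, it is a rank function on $\cH'$.

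There are no nonzero morphisms between distinct tubes of $\cH_r$, and by \eqref{equation:Serre} there are no nonsplit extensions either. So the Serre subcategory $\cH'_r$ is the direct sum of the final tubes and of $\cF[1]$, and its objects have finite length. An indecomposable object of $\cH'$ of positive rank lies in $\cT$. It receives no nonzero morphism from a final tube or from $\cF[1]$. Consequently, in any object of $\cH'$, all subobjects of rank zero are contained in one direct summand of finite length, namely the sum of the indecomposable summands of rank zero.

\emph{Step 3: $\cH'$ is noetherian.}
Let $U_1\subseteq U_2\subseteq\cdots$ be subobjects of $Y\in\cH'$. The integers $r(U_i)$ are nondecreasing and bounded by $r(Y)$, so they are constant for $i\geq i_0$, say. The objects $U_i/U_{i_0}$ with $i\geq i_0$ are subobjects of $Y/U_{i_0}$ of rank zero. By Step 2 they lie in a fixed subobject of finite length, and so the chain stabilizes.
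\end{proof}

\subsection{Proof of the classification}

It remains to combine the three propositions of this section.

\begin{proof}[Proof of Theorem \ref{theorem:Main}]
If some heart has a nonzero projective object, then it is of type (2) by Proposition \ref{proposition:Projective}. Otherwise, Proposition \ref{proposition:Noetherian} gives a heart $\cH$ that is noetherian and $(\rho+1)$-recurrent. For a simple object $T\in\cH$ there is a nonzero map $T\to\tau^nT$ with $n\geq1$, and this map is invertible because $\tau^nT$ is simple too. So the simple objects of $\cH$ are periodic, and Theorem \ref{theorem:RVdB} shows that $\cH$ is of type (1) or (3).
\end{proof}

\begin{remark}
Suppose that an indecomposable Ext-finite hereditary category has a tilting object. It is then derived equivalent to a finite-dimensional algebra of finite global dimension \cite{HRS}, so it has Serre duality and is numerically finite. By Propositions \ref{proposition:Projective} and \ref{proposition:Noetherian}, it is derived equivalent either to a category of type (2) or to a noetherian hereditary category without nonzero projectives. The latter has a tilting complex, and so by \cite{Lenzing} it is the category of coherent sheaves on a weighted projective line. This is Happel's theorem \cite{Happel}.
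\end{remark}

\end{document}
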